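\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{booktabs}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Res}{Res}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Reflections and the Six Real Ball Quotients\\ of Plane Quartic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckman and Rieken showed that a certain Gaussian lattice of signature $(1,6)$ has six real forms, and that these uniformize the six components of the moduli space of smooth real plane quartics. We give a short proof, starting from Kondo's theorem on complex quartics and Klein's list of components. A reflection argument shows that each real form accounts for exactly one component. As a result no classification of involutions and no theory of real $K3$ or del Pezzo surfaces is needed.
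\end{abstract}

\section{Introduction}

When a complex moduli space is an open part of a ball quotient, one can hope to describe its real counterpart by the real balls inside the complex ball. Allcock, Carlson and Toledo did this for cubic surfaces in \cite{ACT}. Binary octics were treated by Chu \cite{Chu} and binary quintics by de Gaay Fortman \cite{dGF}. For plane quartic curves the complex period map was found by Kondo \cite{Kondo1}, and the real theory is the work of Heckman and Rieken \cite{HR}. The purpose of this article is to simplify the proof of their main theorem.

Let $\cU\subset\PP^{14}(\C)$ be the space of smooth plane quartics. Klein \cite{Klein} proved that $\cU(\R)$ has six connected components, one for each arrangement of ovals in Table \ref{types}. The connected group $PGL_3(\R)$ preserves each of them. Their quotients $\cQ_1^\R,\ldots,\cQ_6^\R$ are therefore the components of the moduli space
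\[ \cQ^\R=PGL_3(\R)\backslash\,\cU(\R). \]

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$\cQ_1^\R$&$\cQ_2^\R$&$\cQ_3^\R$&$\cQ_4^\R$&$\cQ_5^\R$&$\cQ_6^\R$\\
\midrule
four&three&two, not nested&one&two, nested&none\\
\bottomrule
\end{tabular}
\caption{The ovals of a curve in each component.}
\label{types}
\end{table}

On the arithmetic side, put $\cG=\Z[i]$ and let $\Lambda=\Lambda_{1,6}$ be the module $\cG^7$ with the Hermitian form $h(x,y)=\bar x^tHy$, where
\[ H=\begin{pmatrix}-2&1+i\\1-i&-2\end{pmatrix}^{\oplus3}\oplus(2). \]
The positive lines in $V=\Lambda\otimes_\cG\C$ form a complex ball $\B$ of dimension six. We write $\Gamma$ for the unitary group of $\Lambda$ and $P\Gamma$ for its quotient by the group of units $\cG^\ast$. A vector $r\in\Lambda$ with $h(r,r)=-2$ is called a root, and its mirror $H_r\subset\B$ consists of the lines orthogonal to $r$. A superscript $\circ$ on a subset of $\B$ means that all mirrors have been removed.

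An antilinear bijection $\chi$ is antiunitary if $h(\chi x,\chi y)=\overline{h(x,y)}$, and its projective class is $[\chi]=\{\pm\chi,\pm i\chi\}$. For an antiunitary involution $\chi$ of $\Lambda$ we denote by $\Lambda^\chi$ and $\B^\chi$ its fixed point sets, and by $P\Gamma^\chi$ the stabilizer of $\B^\chi$ in $P\Gamma$. The following is Theorem 1.1 of \cite{HR}.

\begin{thm}[Heckman--Rieken]\label{main}
Up to conjugation by $P\Gamma$ the lattice $\Lambda$ has exactly six projective classes $[\chi_1],\ldots,[\chi_6]$ of antiunitary involutions. Each $\B^{\chi_j}$ is a real ball of dimension six, and with a suitable numbering there are isomorphisms of real analytic orbifolds
\[ \cQ_j^\R\longrightarrow P\Gamma^{\chi_j}\backslash(\B^{\chi_j})^\circ,\qquad j=1,\ldots,6. \]
Moreover $P\Gamma^{\chi_j}$ is a subgroup of finite index in $PO(\Lambda^{\chi_j})$, and so it is arithmetic.
\end{thm}

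The proof in \cite{HR} first decomposes $\cQ^\R$ into pieces indexed by the classes of involutions. For this an involution of $\Lambda$ is extended to the $K3$ lattice by means of discriminant forms and is then realized on a real $K3$ surface. The decomposition shows that there are at most six classes. For the opposite inequality six involutions are written down, and they are told apart by their images in the Weyl group of type $E_7$ modulo its center (partly by computer) and by their fixed lattices. Finally they are matched with the components through the topology of real del Pezzo and $K3$ surfaces. The count for cubic surfaces in \cite{ACT} also rests on an explicit list.

We show instead that every piece is connected, so that the pieces \emph{are} the components and there is nothing left to list or to match. The reason is that whenever a mirror cuts a real ball in two, the reflection in that mirror preserves both the lattice and the real ball. The decomposition itself is obtained by solving the equation $\bar BA=B$ in $3\times3$ matrices, and the inclusion of $P\Gamma^\chi$ in $PO(\Lambda^\chi)$ follows from the fact that $\Lambda$ has odd rank. As in \cite{HR} we take the theorems of Klein and Kondo as given, although we only need Kondo's period map to be a bijection. The other results we quote are three standard facts on complex hypersurfaces, stated in Section \ref{complex}.

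Several of the ideas are borrowed. Framed moduli spaces and their decomposition by involutions come from \cite{ACT}. Crossing walls by reflections while ignoring strata of codimension two is a familiar argument for real $K3$ surfaces, see Nikulin \cite[\S3.10]{Nikulin} and Finashin and Kharlamov \cite[\S6]{FK}. The two ways in which a mirror can meet a real ball, and the use of a congruence subgroup to prove finite index, appear in \cite[\S4.2]{HR}. The orbifold form of Kondo's theorem was proved by Zheng \cite{Zheng}; we include a short derivation of the version we need in Proposition \ref{bundle}. Our contribution is the observation that the reflection argument, together with a determinant, removes the case analysis from the proof of Theorem \ref{main}.

\section{Gaussian lattices and real balls}

Throughout this section $\chi$ is an arbitrary antiunitary involution of $\Lambda$. We describe the group $P\Gamma^\chi$ and then show that its quotient of $(\B^\chi)^\circ$ is connected. Recall that $P\Gamma$ acts faithfully and properly discontinuously on $\B$ and that the mirrors form a locally finite family. Both finiteness properties hold because $\Lambda$ is discrete in $V$ and the form $x\mapsto 2|h(z,x)|^2-h(x,x)$ is positive definite when $h(z,z)=1$.

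\subsection{The stabilizer of a real ball}

In the identity $2x=(x+\chi x)+i(i\chi x-ix)$ both expressions in parentheses are fixed by $\chi$. Hence
\begin{equation}\label{index}
2\Lambda\subset\Lambda^\chi\oplus i\Lambda^\chi\subset\Lambda ,
\end{equation}
and $V=V^\chi\oplus iV^\chi$ with $V^\chi=\Lambda^\chi\otimes_\Z\R$. On $V^\chi$ the form $h$ is real of signature $(1,6)$. The same identity shows that a complex line preserved by $\chi$ is spanned by a vector of $V^\chi$. Thus
\[ \B^\chi=\PP\{x\in V^\chi\ ;\ h(x,x)>0\} \]
is a real hyperbolic space of dimension six.

\begin{prop}\label{stabilizer}
The group $P\Gamma^\chi$ is the centralizer of $[\chi]$ in $P\Gamma$. Each of its elements has a representative that commutes with $\chi$, and restriction to $\Lambda^\chi$ identifies $P\Gamma^\chi$ with a subgroup of finite index in $PO(\Lambda^\chi)$.
\end{prop}

\begin{proof}
The centralizer of $[\chi]$ preserves $\B^\chi$. Conversely, if $\gamma\in\Gamma$ preserves $\B^\chi$ then every positive vector of $V^\chi$ is an eigenvector of $\gamma\chi\gamma^{-1}\chi\in\Gamma$. These vectors form an open subset of $V^\chi$, so one eigenspace contains $V^\chi$ and equals $V$. Therefore $\gamma\chi\gamma^{-1}=u\chi$ for some $u\in\cG^\ast$, which is the first claim.

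Write $\chi(x)=M\bar x$ with $M$ an invertible matrix. Then $\gamma M\bar\gamma^{-1}=uM$, and since $\det\gamma\in\cG^\ast$ we find
\[ u^7=\det\gamma\,/\,\overline{\det\gamma}=\pm1. \]
So $u=\pm1$. Replacing $\gamma$ by $i\gamma$ changes the sign of $u$. Hence $[\gamma]$ has a representative commuting with $\chi$, unique up to sign. Restriction now gives a homomorphism $P\Gamma^\chi\to PO(\Lambda^\chi)$, which is injective because $\Lambda^\chi$ spans $V$ over $\C$.

Suppose that $g\in O(\Lambda^\chi)$ acts trivially on $\Lambda^\chi/2\Lambda^\chi$. By (\ref{index}) its complex linear extension satisfies
\[ (g-1)\Lambda\subset\tfrac12(g-1)(\Lambda^\chi\oplus i\Lambda^\chi)\subset\Lambda^\chi\oplus i\Lambda^\chi\subset\Lambda . \]
The same holds for $g^{-1}$, so $g\in\Gamma$. The image of $P\Gamma^\chi$ thus contains the congruence subgroup of level two and has finite index.
\end{proof}

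\subsection{Reflections in the walls}

The next proposition takes the place of the classification of involutions.

\begin{prop}\label{connected}
The space $P\Gamma^\chi\backslash(\B^\chi)^\circ$ is nonempty and connected.
\end{prop}

\begin{proof}
Write a root as $r=r_1+ir_2$ with $r_1,r_2\in V^\chi$. A vector of $V^\chi$ is orthogonal to $r$ if and only if it is orthogonal to both $r_1$ and $r_2$. So $H_r\cap\B^\chi$ is either empty or a hyperbolic subspace of codimension $\dim(\R r_1+\R r_2)\in\{1,2\}$. By local finiteness $(\B^\chi)^\circ$ is nonempty.

Call $H_r\cap\B^\chi$ a wall if its codimension is one. In that case $r$ is a complex multiple of a vector $v\in V^\chi$, and we consider the map
\[ s(x)=x+h(r,x)\,r=x-2\,\frac{h(v,x)}{h(v,v)}\,v . \]
By the first expression $s$ maps $\Lambda$ to itself. By the second it is a unitary involution that acts on $\B^\chi$ as the reflection in the wall. So $P\Gamma^\chi$ contains the reflection in every wall.

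Now let $y,z\in(\B^\chi)^\circ$, and replace $z$ by a point of its $P\Gamma^\chi$-orbit at minimal distance from $y$. Then no wall separates $y$ from $z$, for the reflection in such a wall would bring $z$ closer to $y$. Hence $y$ and $z$ lie in the same open convex chamber of the arrangement of walls. The remaining mirrors meet this chamber in a locally finite family of subspaces of codimension two, and removing these leaves it connected. So $y$ and $z$ are joined by a path in $(\B^\chi)^\circ$.
\end{proof}

\section{Plane quartics and their periods}

\subsection{The complex period map}\label{complex}

We begin with Kondo's construction. For $C=\{f=0\}\in\cU$ let $X\subset\PP^3$ be the smooth quartic surface $w^4=f(x_1,x_2,x_3)$. Let $\rho_X$ be the automorphism $w\mapsto iw$ and let $\rho=\rho_X^\ast$. The group
\[ \Lambda_C=\{x\in H^2(X,\Z)\ ;\ \rho^2x=-x\} \]
is a $\cG$-module on which $i$ acts as $\rho$. The intersection form gives it the Hermitian form $h(x,y)=(x,y)+i(\rho x,y)$.

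The space $H^{2,0}(X)$ is spanned by $\omega=\Res\,\Omega/(w^4-f)$, where $\Omega$ is the standard homogeneous $3$-form on $\PP^3$, and $\rho\omega=i\omega$. The map $v\mapsto\Real v$ is a complex linear isomorphism from the $i$-eigenspace of $\rho$ onto $\Lambda_C\otimes_\Z\R=\Lambda_C\otimes_\cG\C$. It sends $\C\omega$ to the positive complex line
\[ \ell_C=\left(H^{2,0}(X)\oplus H^{0,2}(X)\right)\cap H^2(X,\R). \]
Kondo places his ball in the eigenspace. Since $h(x,\Real v)=(x,v)$ for $x\in\Lambda_C\otimes_\Z\R$, this isomorphism matches his ball and mirrors with ours. We put $G=PGL_3(\C)$.

\begin{thm}[Kondo]\label{kondo}
For every $C\in\cU$ there is an isometry $\lambda:\Lambda_C\to\Lambda$ of Gaussian lattices. The point $\lambda(\ell_C)$ lies in $\B^\circ$, and $C\mapsto\lambda(\ell_C)$ induces a bijection $G\backslash\cU\to P\Gamma\backslash\B^\circ$.
\end{thm}

This is \cite[Theorem 2.5]{Kondo1}, with the lattice as determined in \cite[\S5 and \S6.1]{Kondo2}. The lattice is presented there as the sum of two of the $2\times2$ blocks of $H$ and a summand with basis $e,e',r$ and Gram matrix $\left(\begin{smallmatrix}0&1+i\\1-i&0\end{smallmatrix}\right)\oplus(-2)$. Passing to the basis $e'+r,\ e-ir,\ r+(1+i)(e+e')$ of this summand gives the matrix $H$.

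An element $g\in G$ lifts to an isomorphism between the surfaces of $C$ and $gC$. The lift commutes with $w\mapsto iw$ and is unique up to a power of this map. It induces an isometry $g_\ast:\Lambda_C\to\Lambda_{gC}$, well defined up to a unit, with $g_\ast\ell_C=\ell_{gC}$. Taking $g=1$ we see that up to units the choice of the equation $f$ does not matter.

A framed quartic is a pair $(C,[\lambda])$, where $\lambda:\Lambda_C\to\Lambda$ is an isometry taken up to a unit. The lattices $\Lambda_C$ are locally constant in families, so the framed quartics form a covering space $\cF$ of $\cU$. The group $P\Gamma$ acts simply transitively on its fibres by $[\lambda]\mapsto[\gamma\lambda]$. This action commutes with the action $g(C,[\lambda])=(gC,[\lambda g_\ast^{-1}])$ of $G$. The period map
\[ \Per:\cF\to\B^\circ,\qquad (C,[\lambda])\mapsto\lambda(\ell_C) \]
is holomorphic, $G$-invariant and $P\Gamma$-equivariant. It is surjective by Theorem \ref{kondo}. To determine its fibres we use the following facts.
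\begin{enumerate}
\item[(a)] The action of $G$ on $\cU$ is proper with finite stabilizers \cite[Corollary 2.5 and Proposition 4.2]{GIT}.
\item[(b)] The stabilizer is trivial on an open dense subset of $\cU$ \cite[\S6.5]{Dolgachev}.
\item[(c)] If $F=0$ is a smooth quartic surface and $q$ is a quartic form, then the class $\Res\,q\Omega/F^2$ lies in $H^{2,0}$ if and only if $q$ lies in the ideal of the partial derivatives of $F$ \cite{Griffiths}.
\end{enumerate}

\begin{prop}\label{bundle}
The map $\Per:\cF\to\B^\circ$ is a submersion, and $G$ acts simply transitively on each of its fibres.
\end{prop}

\begin{proof}
A tangent vector to $\cF$ is a ternary quartic form $q$ modulo $f$, and the derivative of $\omega$ in this direction is $\Res\,q\Omega/(w^4-f)^2$. By (c) the differential of $\Per$ vanishes on $q$ only if $q$ lies in the span of the nine forms $x_j\,\partial f/\partial x_k$. This span contains $f$, so the differential has rank at least $15-9=6$, and $\Per$ is a submersion.

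It follows that $Z=\{(b,a)\in\cF\times\cF\ ;\ \Per(b)=\Per(a)\}$ is a complex manifold of dimension $22$, which is also the dimension of $G\times\cF$. We must show that
\[ \Psi:G\times\cF\to Z,\qquad(g,a)\mapsto(ga,a) \]
is bijective. By (a) it is a proper immersion, hence a proper local isomorphism. The number of preimages is therefore a locally constant function on $Z$, and it suffices to compute it on a dense set.

Consider the pairs $(b,a)\in Z$ for which the curve of $a$ has trivial stabilizer in $G$ and $\Per(a)$ has trivial stabilizer in $P\Gamma$. These conditions hold on open dense subsets of $\cU$ and $\B^\circ$. The maps from $Z$ to these two spaces are submersions, so such pairs are dense. For such a pair Theorem \ref{kondo} gives $b=\gamma ga$ with $g\in G$ and $\gamma\in P\Gamma$. Then $\gamma$ fixes $\Per(a)$, so $\gamma=1$ and $b=ga$. The element $g$ is unique because the curve of $a$ has trivial stabilizer. Thus $(b,a)$ has exactly one preimage.
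\end{proof}

\subsection{The real period map}

We now take fixed points of complex conjugation in Proposition \ref{bundle}. Conjugation of coordinates is a diffeomorphism $c$ from the surface $w^4=f$ to the surface $w^4=\bar f$. It preserves the orientation, since the complex dimension is two. It also turns $\rho_X$ into its inverse and exchanges $H^{2,0}$ with $H^{0,2}$. So it induces an antiunitary map $c_\ast:\Lambda_C\to\Lambda_{\bar C}$ with $c_\ast\ell_C=\ell_{\bar C}$.

For an antiunitary involution $\chi$ of $\Lambda$ define
\[ \sigma_\chi:\cF\to\cF,\qquad(C,[\lambda])\mapsto(\bar C,[\chi\lambda c_\ast^{-1}]). \]
This is a continuous involution that lifts complex conjugation on $\cU$, so it is antiholomorphic. From $c\circ g=\bar g\circ c$ and $c_\ast\ell_C=\ell_{\bar C}$ we get
\begin{equation}\label{rules}
\sigma_\chi(ga)=\bar g\,\sigma_\chi(a),\qquad\Per(\sigma_\chi a)=\chi\Per(a)
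\end{equation}
for $g\in G$ and $a\in\cF$. The fixed point set of $\sigma_\chi$ is the real analytic manifold
\[ \cF^\chi=\{(C,[\lambda])\in\cF\ ;\ C\in\cU(\R),\ [\lambda c_\ast\lambda^{-1}]=[\chi]\}. \]

\begin{lem}\label{realbundle}
The period map restricts to a surjective real analytic submersion $\cF^\chi\to(\B^\chi)^\circ$, and $PGL_3(\R)$ acts simply transitively on each of its fibres.
\end{lem}

\begin{proof}
By (\ref{rules}) the image of $\cF^\chi$ lies in $(\B^\chi)^\circ$. Let $z\in(\B^\chi)^\circ$ and choose $a\in\cF$ with period $z$. Then $\sigma_\chi a$ also has period $z$, so $\sigma_\chi a=ga$ for some $g\in G$ by Proposition \ref{bundle}. Applying $\sigma_\chi$ again gives $a=\bar gga$, and hence $\bar gg=1$.

Lift $g$ to $A\in GL_3(\C)$, so that $\bar AA=\mu I$ for a scalar $\mu$. Then $A$ commutes with $\bar A$, so $\mu$ is real, and $\mu^3=|\det A|^2$ shows that $\mu>0$. After rescaling $A$ we may assume that $\bar AA=I$. Choose $t\in\C^\ast$ such that $-t/\bar t$ is not an eigenvalue of $A$. As in the proof of Hilbert's Theorem 90, the matrix $B=tI+\bar tA$ is invertible and satisfies $\bar BA=B$. Therefore
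\[ \sigma_\chi(Ba)=\bar BAa=Ba, \]
and $Ba$ is a point of $\cF^\chi$ with period $z$. This proves surjectivity.

For $a\in\cF^\chi$ and $g\in G$ we have $\sigma_\chi(ga)=\bar ga$. Since $G$ acts freely, $ga$ lies in $\cF^\chi$ if and only if $g\in PGL_3(\R)$, which describes the fibres. Finally, a tangent vector to $\B^\chi$ at $\Per(a)$ lifts to a tangent vector $\xi$ of $\cF$ at $a$, and $\frac12(\xi+d\sigma_\chi\xi)$ is a lift that is tangent to $\cF^\chi$. So the restriction is a submersion.
\end{proof}

\begin{thm}\label{realperiod}
The period map induces an isomorphism of real analytic orbifolds
\begin{equation}\label{pieces}
\cQ^\R\longrightarrow\coprod_{[\chi]}P\Gamma^\chi\backslash(\B^\chi)^\circ ,
\end{equation}
with one term for each $P\Gamma$-conjugacy class of projective classes of antiunitary involutions of $\Lambda$.
\end{thm}

\begin{proof}
A curve $C\in\cU(\R)$ has a real equation, and then $c_\ast$ is an antiunitary involution of $\Lambda_C$. So each framing of $C$ lies in $\cF^\chi$ for exactly one projective class, namely $[\chi]=[\lambda c_\ast\lambda^{-1}]$. This class is locally constant, because the action of $c$ on integral cohomology is locally constant in a family of real equations. We have $\gamma\cF^\chi=\cF^{\gamma\chi\gamma^{-1}}$, and by Proposition \ref{stabilizer} the centralizer of $[\chi]$ is $P\Gamma^\chi$. Hence $\cU(\R)$ is the disjoint union of the open $PGL_3(\R)$-invariant sets $\cU^\chi=P\Gamma^\chi\backslash\cF^\chi$, one for each conjugacy class.

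The groups $P\Gamma^\chi$ and $PGL_3(\R)$ have commuting actions on $\cF^\chi$, each of which is free and proper. The two quotient manifolds are $\cU^\chi$ and, by Lemma \ref{realbundle}, $(\B^\chi)^\circ$. Dividing by both groups in either order gives
\[ PGL_3(\R)\backslash\,\cU^\chi\ \cong\ \left(PGL_3(\R)\times P\Gamma^\chi\right)\backslash\cF^\chi\ \cong\ P\Gamma^\chi\backslash(\B^\chi)^\circ . \]
To compare the orbifold charts, let $a\in\cF^\chi$ have curve $C$ and period $z$, and let $K$ be its stabilizer in the product group. The two projections identify $K$ with the finite stabilizers of $C$ in $PGL_3(\R)$ and of $z$ in $P\Gamma^\chi$. Take a small $K$-invariant analytic slice through $a$, transversal to the $PGL_3(\R)$-orbit. It maps isomorphically and equivariantly onto a slice through $C$ and onto a neighbourhood of $z$, and these are charts for the two sides.
\end{proof}

\subsection{The six classes of involutions}

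It remains to compare the connected components on the two sides of (\ref{pieces}).

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{connected} every term on the right of (\ref{pieces}) is nonempty and connected. So the terms correspond bijectively to the components $\cQ_1^\R,\ldots,\cQ_6^\R$ of the left side, and there are exactly six classes. Let $[\chi_j]$ index the term that corresponds to $\cQ_j^\R$; it is the class of $c_\ast$ for any curve in $\cQ_j^\R$. Then (\ref{pieces}) restricts to the required isomorphism on $\cQ_j^\R$. The statement about $P\Gamma^{\chi_j}$ is Proposition \ref{stabilizer}.
\end{proof}

\begin{rmk}
The bijection between classes of involutions and components does not depend on Klein's theorem, which only supplies the list in Table \ref{types}. Heckman and Rieken also obtain results that go beyond Theorem \ref{main}: matrices for the $\chi_j$, Coxeter diagrams for their fixed lattices, and a polytope for the quartics with four ovals. We have neither used nor reproved these, and we refer to \cite{HR} for them.
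\end{rmk}

\begin{thebibliography}{99}

\bibitem{ACT}
D.~Allcock, J.~A. Carlson and D.~Toledo.
Hyperbolic geometry and moduli of real cubic surfaces.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 43 (2010), 69--115. arXiv:0707.1058.

\bibitem{Chu}
K.~C.~K. Chu.
On the geometry of the moduli space of real binary octics.
\emph{Canad. J. Math.} 63 (2011), 755--797. arXiv:0708.0419.

\bibitem{Dolgachev}
I.~V. Dolgachev.
\emph{Classical Algebraic Geometry: A Modern View}.
Cambridge University Press, 2012.

\bibitem{FK}
S.~Finashin and V.~Kharlamov.
Apparent contours of nonsingular real cubic surfaces.
arXiv:1306.2002.

\bibitem{dGF}
O.~de Gaay Fortman.
Hyperbolic geometry and real moduli of five points on the line.
arXiv:2111.06381.

\bibitem{Griffiths}
P.~A. Griffiths.
On the periods of certain rational integrals I, II.
\emph{Ann. of Math. (2)} 90 (1969), 460--495 and 496--541.

\bibitem{HR}
G.~Heckman and S.~Rieken.
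Hyperbolic geometry and moduli of real curves of genus three.
\emph{Math. Ann.} 370 (2018), 1321--1360. arXiv:1612.05785.

\bibitem{Klein}
F.~Klein.
Ueber den Verlauf der Abel'schen Integrale bei den Curven vierten Grades.
\emph{Math. Ann.} 10 (1876), 365--397.

\bibitem{Kondo1}
S.~Kond\=o.
A complex hyperbolic structure for the moduli space of curves of genus three.
\emph{J. Reine Angew. Math.} 525 (2000), 219--232.

\bibitem{Kondo2}
S.~Kond\=o.
Moduli of plane quartics, G\"opel invariants and Borcherds products.
\emph{Int. Math. Res. Not.} (2011), 2825--2860. Section numbers refer to arXiv:0906.2598.

\bibitem{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan.
\emph{Geometric Invariant Theory}, third edition.
Springer, 1994.

\bibitem{Nikulin}
V.~V. Nikulin.
Integral symmetric bilinear forms and some of their applications.
\emph{Math. USSR Izv.} 14 (1980), 103--167.

\bibitem{Zheng}
Z.~Zheng.
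Orbifold aspects of certain occult period maps.
\emph{Nagoya Math. J.} 243 (2021), 137--156. arXiv:1711.02415.

\end{thebibliography}

\end{document}
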